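\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Hset}{\mathbb{H}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\Order}{O}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An ellipse under the curvature flow, up to extinction]
{The billiard inside an ellipse under the curvature flow, up to the extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We follow a noncircular ellipse under the curvature flow until it disappears.
At all but finitely many times, the billiard inside the evolving curve has
transverse homoclinic points, positive topological entropy, and no analytic
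first integral. A resonant convex caustic of a given rotation number exists at
only finitely many times, and at no positive time if that number is $1/4$.
These properties were known for small times. We also prove that every oval with
four vertices has positive entropy at all times close enough to its extinction.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oval} is a smooth simple closed plane curve of positive curvature.
Under the \emph{curvature flow}, each point of an oval $Q_0$ moves inwards with
normal speed equal to the curvature. M.~Gage and R.~Hamilton~\cite{GH} proved
that the resulting ovals $Q_t$ exist on a finite interval $0\le t<\tau$,
collapse to a point at the \emph{extinction time} $\tau$, and converge to a
circle after rescaling.

Each oval defines a billiard map, and one may ask how its dynamics changes along
the flow. If $Q_0$ is a noncircular ellipse, then both ends of the evolution are
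integrable and have zero topological entropy. In the ellipse, the stable and
unstable curves of the two-periodic orbit along the major axis coincide and form
\emph{separatrices}. Besides, for each irreducible fraction $m/n\in(0,1/2)$
there is a \emph{resonant convex caustic}, whose tangent trajectories close
after $n$ bounces and $m$ turns. The tangent lines to such a caustic form an
\emph{$(m,n)$-resonant curve} in the phase space: a noncontractible invariant
curve made of periodic points of rotation number $m/n$.

J.~Damasceno, M.~J.~Dias Carneiro, and R.~Ram\'{\i}rez-Ros~\cite{DDR} showed
that the flow splits the separatrices transversely and breaks the resonant
convex caustics. The resonant hyperbolic caustics were treated in~\cite{DDS}.
The proof in~\cite{DDR} is a first order Melnikov computation at $t=0$, so it
applies to small times, with a threshold that depends on the caustic.
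Our main result concerns the whole life of the curve.

\begin{theorem}\label{thm:Main}
Let $Q_t$, $0\le t<\tau$, be the curvature flow of a noncircular ellipse.
\begin{enumerate}
\item For all but finitely many $t\in(0,\tau)$, the orbit along the major axis
is hyperbolic and has transverse homoclinic points. At these times the billiard
inside $Q_t$ has positive topological entropy and no nonconstant analytic first
integral.
\item For each $m/n\in(0,1/2)$, there are only finitely many $t\in(0,\tau)$ such
that $Q_t$ has an $(m,n)$-resonant curve. Thus, outside a countable set of
times, $Q_t$ has no resonant convex caustic at all.
\item There is no $t\in(0,\tau)$ such that $Q_t$ has a $(1,4)$-resonant curve.
In particular, $Q_t$ is never again an ellipse.
\end{enumerate}
\end{theorem}

Most of this does not depend on starting from an ellipse. We say that an oval
has \emph{four vertices} when the derivative of its curvature changes sign
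exactly four times.

\begin{theorem}\label{thm:Ovals}
Let $Q_t$, $0\le t<\tau$, be the curvature flow of an oval with four vertices,
and let $0<t_1<\tau$.
\begin{enumerate}
\item For every $t$ close enough to $\tau$, the orbit along the diameter of
$Q_t$ is hyperbolic and has transverse homoclinic points.
\item If $Q_0$ is centrally symmetric, then the same holds for all but finitely
many $t\in[t_1,\tau)$.
\item For each $m/n\in(0,1/2)$, there are only finitely many $t\in[t_1,\tau)$
such that $Q_t$ has an $(m,n)$-resonant curve.
\end{enumerate}
\end{theorem}

The proof has three steps. First, the flow is analytic in time, so each set of
exceptional times is either locally finite or the whole interval $(0,\tau)$.
For resonant curves this is a theorem of C.~Fierobe and
A.~Sorrentino~\cite{FS}, which extends~\cite{AMS} and which they applied to the
affine curvature flow. We adapt their idea to separatrices.

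The main difficulty is to prevent exceptional times from accumulating at $\tau$.
There the diameter is weakly hyperbolic, and one expects an exponentially small
splitting~\cite{FontichSimo}. In the second step we look at $Q_t$ far out in the
complex domain, where it converges, not to a circle, but to the curve
\[
w=\coth z .
\]
Here $z$ and $w$ are isotropic coordinates, in which the metric is $dz\,dw$.
Separatrices and resonant curves would pass to this limit. The use of a complex
limit problem goes back to V.~Lazutkin~\cite{GL}.

In the third step we show that the limit curve has neither. We exclude
separatrices by a global continuation based on the Schwarz--Pick lemma. This is
in the spirit of the theorem of S.~Ushiki~\cite{Ushiki} on entire maps, which
does not apply here because the complex billiard is multivalued. We exclude
resonant curves by finding a prime in the denominator of a Taylor coefficient.
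No numerical computation is involved. The last claim of Theorem~\ref{thm:Main}
comes from a separate maximum principle.

Transverse homoclinic points are known to exist in generic analytic
ovals~\cite{BFLS}, but this gives no information on a prescribed family such as
$Q_t$. A recent preprint~\cite{OpenAI} states that an oval is an ellipse if a
neighborhood of its boundary is continuously foliated by smooth convex caustics.
Together with Theorem~\ref{thm:Main}(3), it rules out such a foliation for
every $t\in(0,\tau)$. We do not use that preprint.

We expect the finite sets in Theorem~\ref{thm:Main} to be empty, but we have
proved this only for the rotation number $1/4$. We also point out that the
transverse homoclinic points that we find need not be primary.

The article is organized as follows. Section~\ref{sec:Billiard} collects what we
need on billiards. Section~\ref{sec:Flow} studies the shape of $Q_t$ and finds
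the limit curve. In Section~\ref{sec:Complex} we continue the separatrices to
the complex domain. In Section~\ref{sec:Limit} we analyze the limit curve and
deduce both theorems.

\section{The billiard inside an oval}\label{sec:Billiard}

Let $h(\theta)$ be the support function of an oval, so that its curvature is
$\kappa=1/(h+h'')$. We describe an oriented line by the angle $\varphi$ of its
normal and its signed distance $p$ to the origin. The billiard map
$T(\varphi,p)=(\varphi_+,p_+)$ acts on the open annulus of lines that cross the
oval. It is the twist map given by $p=-\partial_1S$ and $p_+=\partial_2S$, where
\[
S(\varphi,\varphi_+)=
2h\Big(\frac{\varphi+\varphi_+}{2}\Big)\sin\frac{\varphi_+-\varphi}{2},
\qquad \partial_{12}S>0;
\]
see~\cite{BM}. An orbit is \emph{maximizing} if each of its finite segments
maximizes the action $\sum S(\varphi_j,\varphi_{j+1})$ with fixed ends. By an
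\emph{invariant curve} we mean a noncontractible invariant Jordan curve.
We use three classical facts~\cite{Bangert,KH,MF}.
\begin{itemize}
\item[(F1)] An invariant curve is a Lipschitz graph over $\varphi$, with a
constant controlled by the twist and the derivative of $T$ on a compact annulus
that contains it. Its orbits are maximizing.
\item[(F2)] On a segment of a maximizing orbit, the action with fixed ends has
negative definite Hessian. The maximizing periodic orbits are those that
maximize the periodic action.
\item[(F3)] Adjacent maximizing periodic points of a given rotation number are
joined by a maximizing heteroclinic orbit in each direction.
\end{itemize}

Invariant curves of a fixed rotation number in $(0,1)$ stay away from the
boundary of the annulus, where $\varphi_+-\varphi$ tends to $0$ or $2\pi$.
By~(F1), if a smoothly convergent sequence of ovals has such curves, then a
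subsequence of them converges to an invariant curve of the limit oval with the
same rotation number. We refer to this as \emph{compactness}.

Fix $m/n$ and set $\varphi_0=\varphi$, $\varphi_n=\varphi+2\pi m$. Suppose that
$\sum_{j=0}^{n-1}S(\varphi_j,\varphi_{j+1})$ has a nondegenerate critical point
$(\varphi_1,\dots,\varphi_{n-1})$ that depends smoothly on $\varphi$. The
critical value $L(\varphi)$ is the \emph{reduced action}. Since $L'=p_n-p_0$, it
is constant if these critical points are the orbits of a resonant curve.

We say that the oval has a \emph{simple diameter} if its width
$h(\theta)+h(\theta+\pi)$ attains its maximum at a single point modulo $\pi$,
and this maximum is nondegenerate. The two-periodic action is
$2(h(\psi)+h(\psi+\pi))\sin\delta$, where $\varphi_0=\psi-\delta$ and
$\varphi_1=\psi+\delta$. Hence there is then a unique maximizing two-periodic
orbit $\{O_0,O_1\}$. It is hyperbolic with positive multipliers~\cite{MM}, and
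its local stable and unstable curves are graphs over $\varphi$ by~(F2). Let
$W^u$ be the unstable branch that leaves $O_0$ towards increasing $\varphi$, and
let $W^s$ be the stable branch that reaches $O_1$ from smaller values of
$\varphi$.

\begin{lemma}\label{lem:Alternative}
An analytic oval with a simple diameter satisfies exactly one of the following.
\begin{enumerate}
\item It has an invariant curve of rotation number $1/2$.
\item The orbit $\{O_0,O_1\}$ has transverse homoclinic points.
\end{enumerate}
The first case occurs if and only if $W^u$ and $W^s$ share an arc. Then every
unstable branch coincides with a stable one and is a graph over an interval of
length $\pi$.
\end{lemma}

\begin{proof}
The only periodic points of an invariant curve of rotation number $1/2$ are
$O_0$ and $O_1$, so its two remaining arcs are heteroclinic connections.
Reversing the orientation of the lines gives two more. All branches are thus
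accounted for, and there is no transverse homoclinic point.

Suppose that $W^u$ and $W^s$ share an arc. By analyticity, a maximal common arc
can only end where one of the branches ends. If the other branch did not end
there, it would contain a fixed point of $T^2$, which is impossible. Hence
$W^u=W^s$, and the closure of $W^u\cup T(W^u)$ is an invariant curve of rotation
number $1/2$.

Now suppose that they share no arc. Let $(\varphi_j)$ be a maximizing
heteroclinic orbit through $W^u\cap W^s$, and let $N$ be large and even. Write
the local unstable curve near $\varphi_{-N}$ as $p=U'(\varphi)$, and the local
stable curve near $\varphi_N$ as $p=-V'(\varphi)$. Up to constants, $U$ and $V$
are the actions of the corresponding half-orbits, measured relative to the given
orbit. These series converge geometrically. Hence
\[
U(\varphi_{-N})+\sum_{j=-N}^{N-1}S(\varphi_j,\varphi_{j+1})+V(\varphi_N)
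\]
has a local maximum at our orbit. Its Hessian is negative semidefinite and
tridiagonal, with nonzero entries next to the diagonal. It therefore becomes
definite when the last variable is fixed. Eliminating the other variables, we
represent an arc of $W^u$ near $\varphi_N$ as $p=\tilde U'(\varphi)$, where
$\tilde U+V$ has a local maximum. This analytic function is not constant, so
$W^u$ meets $W^s$ with some odd multiplicity $k$.

It is known that such a crossing produces transverse ones~\cite{CR}. We recall
the argument. In Moser's coordinates~\cite{Moser} at $O_1$ we have
$T^2(x,y)=(x\lambda(xy),y/\lambda(xy))$, with $\lambda(0)>1$. An arc of the
unstable curve of $O_0$ crosses the $y$-axis, and an arc of its stable curve
crosses the $x$-axis, both with multiplicity $k$. We parameterize both by $v$,
where $xy=v^k$. Let $y(v)$ be the ordinate of the first and $x(v)$ the abscissa
of the second, so $x(0)y(0)\ne0$. The image of the first arc under $T^{2N}$
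meets the second when
\[
v\,\lambda(v^k)^{N/k}=(x(v)y(v))^{1/k}.
\]
Rescaling $v$ by $\lambda(0)^{-N/k}$, we see that this equation has a simple
nonzero root for large $N$. The corresponding intersection is transverse.
\end{proof}

\begin{lemma}\label{lem:Dichotomy}
Let $(Q_t)$ be an analytic family of analytic ovals on an open interval. Each of
the following sets is either the whole interval or has no accumulation point in
it:
\begin{enumerate}
\item the set of $t$ such that $Q_t$ has an $(m,n)$-resonant curve;
\item the set of $t$ such that $Q_t$ has an invariant curve of rotation number
$1/2$, provided that every $Q_t$ has a simple diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is proved in~\cite{FS}. Let $E$ be the second set. It is closed
by compactness. If $t_0\in E$, then $W^u=W^s$ is a regular analytic curve
contained in a Lipschitz graph, so it has no vertical tangent. A short arc of it
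continues, for $t$ near $t_0$, to an arc of $W^u$ and an arc of $W^s$. These are
the graphs of two functions analytic in $(\varphi,t)$. By
Lemma~\ref{lem:Alternative}, their difference vanishes identically in $\varphi$
if and only if $t\in E$. Thus every accumulation point of $E$ is an interior
point, and the set of accumulation points is open and closed.
\end{proof}

Near the diameter it is convenient to write $\varphi_n=\alpha_n+n\pi-\pi/2$ and
$p_n=-P_n$. Set $h_\iota(\theta)=h(\theta+\iota\pi)$ for
$\iota\in\Zset/2\Zset$. The billiard consists in applying alternately the two
maps $\Phi_\iota(\alpha,P)=(\alpha_+,P_+)$ defined by
\begin{equation}\label{eq:Phi}
\begin{aligned}
P&=h_\iota(\psi)\sin\delta+h_\iota'(\psi)\cos\delta, &\qquad \psi&=\alpha+\delta,\\
P_+&=h_\iota(\psi)\sin\delta-h_\iota'(\psi)\cos\delta, & \alpha_+&=\alpha+2\delta.
\end{aligned}
\end{equation}
These relations are invariant under
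$(\alpha,P)\leftrightarrow(\alpha_+,-P_+)$. They are also invariant if we
subtract $\pi$ from $\alpha$ and $\alpha_+$ and change $\iota$.

The isotropic coordinates of the impact point are, up to a sign,
\begin{equation}\label{eq:ZW}
Z=(h_\iota+\rmi h_\iota')(\psi)\,\rme^{\rmi\psi},\qquad
W=(h_\iota-\rmi h_\iota')(\psi)\,\rme^{-\rmi\psi}.
\end{equation}
Then~\eqref{eq:Phi} reads $Z\rme^{-\rmi\alpha}-W\rme^{\rmi\alpha}=2\rmi P$ and
$Z\rme^{-\rmi\alpha_+}-W\rme^{\rmi\alpha_+}=-2\rmi P_+$. Hence the two ends of a
chord with angle $\alpha$ satisfy
\begin{equation}\label{eq:Chord}
Z+\tilde Z=\rme^{2\rmi\alpha}(W+\tilde W).
\end{equation}

\section{An oval under the curvature flow}\label{sec:Flow}

In terms of the normal angle $\theta$, the flow reads~\cite{GH}
\[
\partial_th=-1/(h+h''),\qquad \partial_t\kappa=\kappa^2(\kappa''+\kappa).
\]
The function $h$ is smooth for $0\le t<\tau$ and jointly analytic in
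$(\theta,t)$ for $0<t<\tau$; see~\cite{Angenent90,ES}. The number of sign
changes of $\kappa'$ does not increase, by Sturm's theorem~\cite{Angenent88}.

\begin{definition}
The \emph{limit support function} is
\begin{equation}\label{eq:H}
H(y)=\frac12\Big(\sqrt{1+y^2}+\frac{\arcsinh y}{y}\Big)
=\sum_{k\ge0}\binom{1/2}{k}\frac{y^{2k}}{2k+1}.
\end{equation}
\end{definition}

Given $\epsilon>0$ and a complex angle $\theta$, we write
\[
\mu=\mu(\theta)=\epsilon\cosh\Im\theta,\qquad
\sigma=\sigma(\theta)=\epsilon|\sin\theta|\le\mu .
\]

\begin{pro}\label{pro:Asymptotics}
Let $Q_0$ have four vertices. Then no $Q_t$ is a circle. There are
$\mu_0,\rho_0>0$ and a positive function $\epsilon=\epsilon(t)$, which tends to
zero as $t\to\tau$, such that the following holds for $t$ close to $\tau$, after
applying a suitable similarity to $Q_t$.
\begin{enumerate}
\item $Q_t$ has a simple diameter, located at $\theta=0$, and $h'(0)=h'(\pi)=0$.
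\item $h$ is holomorphic in the strip $\mu<\mu_0$, where, uniformly in $t$,
\[
h=1+\Order(\mu^2),\qquad
h'=-\epsilon^2\sin\theta\cos\theta+\Order(\sigma\mu^2).
\]
\item As a function of $y=\frac{\sqrt3}{2}\epsilon\,\rme^{\rmi\theta}$, $h$
converges to $H(y)$ as $t\to\tau$, locally uniformly in $0<|y|<\rho_0$.
\end{enumerate}
\end{pro}

\begin{proof}
We rescale $Q_t$ by $(2(\tau-t))^{-1/2}$, set $s=-\frac12\log(\tau-t)$, and
write the square of the rescaled curvature as $1+u$. Then
\[
\partial_su=u''+2u+uu''-\tfrac12(u')^2+2u^2 .
\]
In this proof, integer subscripts of a function denote its Fourier
coefficients. Thus
\begin{equation}\label{eq:Modes}
\frac{du_j}{ds}=(2-j^2)u_j+\sum_{k+l=j}\Big(2-l^2+\frac{kl}{2}\Big)u_ku_l .
\end{equation}
By~\cite[\S5]{GH}, $u=\Order(\rme^{-3s/2})$ in every $C^k$-norm. We apply
Duhamel's formula, integrating from $s=+\infty$ when $|j|\le1$, and get
$u=\Order(\rme^{-2s})$ in every $C^k$-norm. A second application gives
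\[
u_0,\,u_{\pm1}=\Order(\rme^{-4s}),\qquad
u_2=\gamma\rme^{-2s}+\Order(\rme^{-4s})
\]
for some complex number $\gamma$.

\emph{Step 1: $\gamma\ne0$.}
The function $f=\rme^{2s}u'$ satisfies $\partial_sf=(1+u)(f''+4f)$. Put
\[
M=\int\frac{f^2}{1+u}\,d\theta,\qquad I=\int\big((f')^2-4f^2\big)\,d\theta .
\]
The functional $I$ is the one used in~\cite{DHS}. Since
$I=-\int f\,\partial_sf/(1+u)\,d\theta$, the Cauchy--Schwarz inequality gives,
as long as $M>0$,
\[
\frac{dI}{ds}=-2\int\frac{(\partial_sf)^2}{1+u}\,d\theta\le-\frac{2I^2}{M},
\qquad \frac{dM}{ds}=-2I+\Order(\rme^{-2s})M .
\]
Hence $d(I/M)/ds\le C\rme^{-2s}|I/M|$, and $I/M$ is bounded above. It follows
that $M$ never vanishes, so no $Q_t$ is a circle, and that
$\|f'\|_2\le C\|f\|_2$.

The functions $f/\|f\|_2$ are therefore precompact in $C^0$. Their limits are
nonzero, have zero mean, and change sign at most four times. By the
Sturm--Hurwitz theorem, each limit has a nonzero harmonic of order one or two.
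Thus $\|f\|_2\le C(|f_1|+|f_2|)$. The curve is closed, so
$\int\rme^{-\rmi\theta}(1+u)^{-1/2}d\theta=0$. Integrating by parts,
$\int\rme^{-\rmi\theta}(1+u)^{-3/2}f\,d\theta=0$, whence
$|f_1|\le C\rme^{-2s}\|f\|_2$. So $0<\|f\|_2\le C|f_2|$ for large $s$. Finally,
$df_2/ds$ is the second Fourier coefficient of $u(f''+4f)$. After two
integrations by parts,
\[
|df_2/ds|\le C\rme^{-2s}\|f\|_2\le C\rme^{-2s}|f_2| .
\]
Hence the limit $2\rmi\gamma$ of $f_2$ is not zero. We rotate the curves so that
$\gamma>0$, and define $\epsilon$ by $3\epsilon^2/4=\gamma\rme^{-2s}$.

\emph{Step 2: the strip of analyticity.}
Fix a large $s_0$ and an integer $J\ge3$. For $s\ge s_0$, set
$U_j=\rme^{\min(|j|,J)(s-s_0)}|u_j|$ and
\[
X=\sum_{|j|\ge3}U_j,\qquad Y=\sum_{|j|\ge3}j^2U_j,\qquad
\nu=\sup_{s\ge s_0}\sum_{|j|\le2}U_j .
\]
Both $\nu$ and $X(s_0)$ are $\Order(\rme^{-2s_0})$. The weights are
submultiplicative, and $j^2-|j|-2\ge4j^2/9$ for $|j|\ge3$. So~\eqref{eq:Modes}
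gives, almost everywhere,
\[
dX/ds\le-\tfrac49Y+C(\nu+X)(\nu+Y),
\]
with an absolute constant $C$. While $C(\nu+X)\le2/9$, the right-hand side is at
most $\frac29(\nu-X)$. Therefore $X\le\max(\nu,X(s_0))$ for all $s\ge s_0$, if
$s_0$ is large enough, independently of $J$. Letting $J\to\infty$, we obtain
\begin{equation}\label{eq:Wiener}
\sum_j\rme^{|j|(s-s_0)}|u_j|\le1/2,\qquad s\ge s_0 .
\end{equation}

\emph{Step 3: the limit.}
By~\eqref{eq:Wiener}, each $V_j=\rme^{js}u_j$ with $j\ge0$ is bounded, and the
negative frequencies contribute $\Order(\rme^{-2s})$ to its equation:
\[
\frac{dV_j}{ds}=-(j-2)(j+1)V_j+
\sum_{\substack{k+l=j\\k,l\ge0}}\Big(2-l^2+\frac{kl}2\Big)V_kV_l
+\Order(\rme^{-2s}).
\]
We know that $V_0,V_1\to0$ and $V_2\to\gamma$. The coefficient of $V_2^2$
vanishes. By induction, $V_j\to0$ for every $j\ge3$. Hence $u\to y^2$, locally
uniformly for small $y\ne0$.

The radius of curvature $r=(1+u)^{-1/2}$ is holomorphic and bounded for
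$|\Im\theta|<s-s_0$, so $|r_j|\le C(C\epsilon)^{|j|}$. We choose the origin so
that $h$ has no first harmonic. Its other Fourier coefficients are
$r_j/(1-j^2)$. Since $r\to(1+y^2)^{-1/2}$ and
$\binom{-1/2}{k}=(1-2k)\binom{1/2}{k}$, we get claim~(3). Besides,
$r_0=1+\Order(\epsilon^4)$ and $r_2=-3\epsilon^2/8+\Order(\epsilon^4)$, so
\begin{equation}\label{eq:Expansion}
h=1+\tfrac14\epsilon^2\cos2\theta+\Order(\mu^3)
\end{equation}
when $\mu$ is smaller than some constant. By Cauchy's estimates, the first two
derivatives of the remainder satisfy the same bound.

It follows that the diameter is simple and lies at an angle $\Order(\epsilon)$.
A rotation by this angle and a translation of size $\Order(\epsilon^3)$ give
claim~(1), and preserve both~\eqref{eq:Expansion} and claim~(3). Now
$h'+\epsilon^2\sin\theta\cos\theta$ and its derivative are $\Order(\mu^3)$, and
this function vanishes at the zeros of $\sin\theta$. This gives claim~(2).
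\end{proof}

The next two results hold at every time.

\begin{lemma}\label{lem:Diameter}
If $Q_0$ is centrally symmetric and has four vertices, then $Q_t$ has a simple
diameter for all $t\in(0,\tau)$. More precisely, with the origin at the center,
$h'$ has exactly two zeros modulo $\pi$, and both are simple.
\end{lemma}

\begin{proof}
The function $f=h'$ is analytic, $\pi$-periodic, and not identically zero. It
has at least two zeros per period. The function $f+f''=(1/\kappa)'$ changes sign
at most twice per period. Let $(a,a+\ell)$ be an interval between consecutive
zeros of $f$, so $\ell<\pi$. With $\chi=\sin(\pi(\theta-a)/\ell)$, we have
\[
\int_a^{a+\ell}(f+f'')\chi\,d\theta=(1-\pi^2/\ell^2)\int_a^{a+\ell}f\chi\,d\theta .
\]
So we can mark a point of this interval where $f+f''$ and $f$ have opposite
signs. On the other hand, they have the same sign on both sides of a multiple
zero of $f$, close to it. Thus, between consecutive marked points, $f+f''$
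changes sign at least once if the intermediate zero of $f$ is simple, and at
least twice if it is multiple. The lemma follows.
\end{proof}

\begin{pro}\label{pro:Concave}
Let $Q_0$ be a noncircular ellipse whose axes are the coordinate axes. For every
$t\in(0,\tau)$, $h^2$ is a strictly concave function of $\xi=\cos2\theta$, and
$Q_t$ has no $(1,4)$-resonant curve.
\end{pro}

\begin{proof}
The function $h$ stays even and $\pi$-periodic, so $G=h^2$ is a smooth function
of $(\xi,t)\in[-1,1]\times[0,\tau)$. Set $D=G_{\xi\xi}$, which vanishes at
$t=0$. We have $G_t=-2G^2/R$, where
\[
R=h^3(h+h'')=G^2-2\xi GG_\xi-(1-\xi^2)G_\xi^2+2(1-\xi^2)GD>0 .
\]
Note that $R_\xi=2G\big((1-\xi^2)D_\xi-3\xi D\big)$. Differentiating the
equation for $G$ twice, we get
\[
D_t=\frac{4G^3}{R^2}\big((1-\xi^2)D_{\xi\xi}-5\xi D_\xi\big)
+c_1(1-\xi^2)D_\xi+c_0D-\frac{4G_\xi^2}{R},
\]
with smooth coefficients $c_0$ and $c_1$. At a maximum point of $D(\cdot,t)$ we
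thus have $D_t\le c_0D-4G_\xi^2/R$. This includes the endpoints, where
$\xi D_\xi\ge0$. Hence $D\le0$ at all times. Lemma~\ref{lem:Diameter} says that
$G_\xi\ne0$ on $[-1,1]$. If $D$ vanished at a point with $t>0$, then we would
have both $D_t\ge0$ and $D_t<0$ there. So $D<0$.

In particular $G(1)+G(-1)<2G(0)$, so $h^2(\theta)+h^2(\theta+\pi/2)$ is not
constant. M.~Bialy and A.~Mironov~\cite[Theorem~4.1]{BM} proved that this sum is
constant for every centrally symmetric oval with a $(1,4)$-resonant curve.
\end{proof}

\section{Separatrices in the complex domain}\label{sec:Complex}

In this section $Q_0$ has four vertices, $t$ is close to $\tau$, and $h$ is
normalized as in Proposition~\ref{pro:Asymptotics}. The diameter is the point
$(\alpha,P)=(0,0)$, which is fixed by both maps $\Phi_\iota$. We continue its
unstable curves up to the region where $\mu$ is of order one. For
$\alpha=a+\rmi b$ and $\eta>0$, we set
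\[
\Lambda(\alpha)=\epsilon^3|\tan(\alpha/2)|^2\cosh^3b\;\rme^{-6\cos a},\qquad
\mathcal D=\{\alpha:|a|<2\pi/3,\ \Lambda(\alpha)<\eta^3\}.
\]
Since $|\tan(\alpha/2)|=|\sin\alpha|/(\cos a+\cosh b)$, the weight $\Lambda$ is
comparable to $\sigma^2\mu$ when $|a|<2\pi/3$. In particular,
$\mu\le C(\eta+\epsilon)$ on $\mathcal D$.

\begin{lemma}\label{lem:Graph}
For all small enough $\eta$ and $\epsilon$, there are holomorphic functions
$g_\iota$ on $\mathcal D$ and holomorphic maps
$\beta_\iota:\mathcal D\to\mathcal D$, all real on the real axis, such that
\[
\Phi_\iota\big(\beta_\iota(\alpha),g_\iota(\beta_\iota(\alpha))\big)
=(\alpha,g_{\iota+1}(\alpha)).
\]
They satisfy $\Lambda\circ\beta_\iota\le\rme^{-3\mu}\Lambda$ and, uniformly in
$\eta$ and $\epsilon$,
\[
g_\iota(\alpha)=\epsilon\sin\alpha+\Order(\sigma\mu),\qquad
\beta_\iota(\alpha)=\alpha-2\epsilon\sin\alpha+\Order(\sigma\mu).
\]
\end{lemma}

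\begin{proof}
We work with $\alpha\ne0$, since all singularities at $0$ will be removable.
Within a distance $\Order(\sigma)$ of $\alpha$, both $\sigma$ and $\mu$ change by
a factor $1+\Order(\mu)$.

First, we estimate one bounce. Let $|P|\le2\sigma$. By
Proposition~\ref{pro:Asymptotics} and Rouch\'e's theorem, the equation for $P$
in~\eqref{eq:Phi} has a unique solution with $|\delta|<3\sigma$, and
$\delta=P+\Order(\sigma\mu)$. With $X=\epsilon\sin\alpha$,
$Y=\epsilon\cos\alpha$, and $X_+=\epsilon\sin\alpha_+$, we find
\[
P_+=P+2XY+\Order(\sigma\mu^2),\qquad X_+=X+2PY+\Order(\sigma\mu^2).
\]
Since $|Y|\le\mu$, it follows that
\begin{equation}\label{eq:Energy}
\big|(P_+^2-X_+^2)-(P^2-X^2)\big|\le C\sigma^2\mu^2
\le K\mu(\alpha_+)\Lambda(\alpha_+)
\end{equation}
for some constant $K$, which we now fix.

Second, we check that $\Lambda$ decreases backwards. Along the vector field
$\dot\alpha=\sin\alpha$ we have $\dot a=\sin a\cosh b$ and
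$\dot b=\cos a\sinh b$. The derivative of $\log\Lambda$ along it is
\[
2+3\cos a\,\frac{\sinh^2b}{\cosh b}+6\sin^2a\cosh b
\ \ge\ 2+3\,\frac{\sinh^2b}{\cosh b}\ \ge\ 2\cosh b,
\]
because $\cos a+2\sin^2a\ge1$ for $|a|\le2\pi/3$. The gradient and the Hessian
of $\log\Lambda$ are $\Order(\mu/\sigma)$ and $\Order(\mu^2/\sigma^2)$. Let
$\Delta(\alpha)$ be the closed disc with center $\alpha-2\epsilon\sin\alpha$ and
radius $c\,\sigma(\alpha)$, where $c>0$ is a small absolute constant. On this
disc,
\[
\log\Lambda\le\log\Lambda(\alpha)-4\mu+\Order(c\mu+\mu^2)
\le\log\Lambda(\alpha)-3\mu .
\]
If $\pi/2\le|a|<2\pi/3$, then the modulus of the real part decreases by at least
$(\sqrt3-c)\mu$. Hence $\Delta(\alpha)\subset\mathcal D$ for
$\alpha\in\mathcal D$.

Third, we apply a graph transform. Let $\mathcal E$ be the set of holomorphic
functions $E$ on $\mathcal D$, real on the real axis, with $|E|\le K\Lambda$. It
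is convex, and compact for locally uniform convergence. To $E\in\mathcal E$ we
associate
\[
g=X\sqrt{1+E/X^2}=X+\Order(K\sigma\mu).
\]
If $\eta$ and $\epsilon$ are small, then $|g|\le2\sigma$, and the map
$\beta\mapsto\alpha-2\delta(\beta,g(\beta))$ sends $\Delta(\alpha)$ into the
concentric disc of half the radius. By Rouch\'e's theorem it has a unique fixed
point $\beta(\alpha)$, which is holomorphic in $\alpha$ and equals
$\alpha-2X+\Order(K\sigma\mu)$. Thus
$\Phi_\iota(\beta,g(\beta))=(\alpha,\tilde g(\alpha))$, where
$\tilde g=X+\Order(K\sigma\mu)$. By~\eqref{eq:Energy}, the function
$\mathcal G_\iota E=\tilde g^2-X^2$ satisfies
\[
|\mathcal G_\iota E|\le K\Lambda\,(\rme^{-3\mu}+\mu)\le K\Lambda .
\]
So $\mathcal G_\iota$ is a continuous map of $\mathcal E$ into itself, and
$\tilde g$ is the function associated to $\mathcal G_\iota E$. By the
Schauder--Tychonoff theorem, $\mathcal G_1\mathcal G_0$ has a fixed point $E_0$.
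We take for $g_0$ and $g_1$ the functions associated to $E_0$ and
$\mathcal G_0E_0$.
\end{proof}

Backward orbits on these graphs tend to $(0,0)$. So, over
$(-2\pi/3,2\pi/3)\subset\mathcal D$, the graphs are arcs of the unstable curves
of the diameter.

To pass to the limit, we use the variable
$A=\frac{\sqrt3}{2}\epsilon\,\rme^{\rmi\alpha}$ for chords and
$y=\frac{\sqrt3}{2}\epsilon\,\rme^{\rmi\psi}$ for impact points. As
$\epsilon\to0$, the domain $\mathcal D$ tends to
\[
\Sigma=\big\{A:|\arg A|<2\pi/3,\ 0<|A|<\sqrt3\,\eta\,\rme^{2\cos\arg A}\big\}.
\]
In~\eqref{eq:ZW} we multiply $Z$ and divide $W$ by $\frac{\sqrt3}{2}\epsilon$.
The results converge to
\[
z(y)=y(H-yH')=\arcsinh y,\qquad
w(y)=\frac{H+yH'}{y}=\frac{\sqrt{1+y^2}}{y}=\coth z(y).
\]
Hence~\eqref{eq:Chord} becomes the \emph{limit billiard equation}
\begin{equation}\label{eq:Limit}
z_n+z_{n+1}=A_n^2(w_n+w_{n+1}),
\end{equation}
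where $z_n=z(y_n)$, $w_n=w(y_n)$, and $y_n^2=A_{n-1}A_n$.

\begin{pro}\label{pro:LimitMaps}
Assume that $Q_t$ has an invariant curve of rotation number $1/2$ for a sequence
of times that tends to $\tau$. If $\eta$ is small enough, then there are
holomorphic maps $F_0,F_1:\Sigma\to\Sigma$ with the following properties.
\begin{enumerate}
\item $1/F_\iota(A)-1/A=2/\sqrt3+\Order(A)$, and the real part of this
difference is at least $1$.
\item Let $A_1,A_2,\dots$ be obtained from $A_0\in\Sigma$ by applying $F_0$ and
$F_1$ alternately, starting with either. Then~\eqref{eq:Limit} holds for
$n\ge1$, where $y_n$ is the square root of $A_{n-1}A_n$ close to $A_n$. Besides,
$nA_n\to\sqrt3/2$, locally uniformly in $A_0$.
\item $F_1(-F_0(A))=-A$ for all small $A$ with $|\arg A-\pi/2|<\pi/7$.
\end{enumerate}
\end{pro}

\begin{proof}
By Montel's theorem, along a subsequence the maps $\beta_\iota$, written in the
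variable $A$, converge to holomorphic maps $F_\iota:\Sigma\to\overline\Sigma$.
Since $\epsilon\sin\alpha\to A/(\sqrt3\,\rmi)$ and $\mu\to|A|/\sqrt3$,
Lemma~\ref{lem:Graph} gives
\[
F_\iota(A)=A\exp\big(-2A/\sqrt3+\Order(A^2)\big).
\]
These maps are open, so they take values in $\Sigma$. Claim~(1) follows, and it
implies the asymptotics in~(2). Equation~\eqref{eq:Limit} is the limit
of~\eqref{eq:Chord}.

Now fix a time in our sequence, let $\alpha$ be real and close to $\pi/2$, and
put $\beta=\beta_0(\alpha)$. By Lemma~\ref{lem:Alternative}, the orbit on the
unstable branch with consecutive angles $\beta,\alpha$ tends to $\pi$ from
below. We reverse it and subtract $\pi$. This gives an orbit with consecutive
angles $\alpha-\pi,\beta-\pi$, related by $\Phi_1$, which lies on an unstable
branch of $(0,0)$. That branch is a graph over $(-\pi,0)$, so over
$(-2\pi/3,0)$ it is the one found in Lemma~\ref{lem:Graph}. Therefore
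\[
\beta_1(\beta_0(\alpha)-\pi)=\alpha-\pi .
\]
This identity extends analytically to the rectangle
$|\Re\alpha-\pi/2|<\pi/7$, $\mu<\mu_1$, for some $\mu_1>0$ independent of
$\epsilon$. Its limit is claim~(3).
\end{proof}

\section{Computations with the limit curve}\label{sec:Limit}

Let $\Hset$ be the right half-plane, with its hyperbolic distance $\dist$. The
function $z=\arcsinh y$ maps $\Hset$ onto the half-strip $\Re z>0$,
$|\Im z|<\pi/2$. The function $w=\coth z$ maps this half-strip into
$\Hset\setminus(0,1]$. Thus $z(y)$ and $w(y)$ are holomorphic self-maps of
$\Hset$, and neither is onto. By the Schwarz--Pick lemma, both strictly decrease
hyperbolic distances and norms of tangent vectors. This will let us follow the
limit separatrix far from the origin.

\begin{definition}
A \emph{tail} is a sequence $(A_n)_{n\ge0}$ in $\Hset$ such that
$nA_n\to\sqrt3/2$ and~\eqref{eq:Limit} holds for all $n\ge1$, with
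$y_n=\sqrt{A_{n-1}A_n}\in\Hset$. A tail \emph{issues from} $x\in(0,\pi)$
if~\eqref{eq:Limit} also holds for $n=0$, with
\[
z_0=\rmi x,\qquad w_0=\coth(\rmi x)=-\rmi\cot x .
\]
\end{definition}

\begin{lemma}\label{lem:Pick}
\begin{enumerate}
\item Any two tails satisfy $\dist(A_n,\tilde A_n)\le\dist(A_0,\tilde A_0)$ for
all $n$.
\item At most one tail issues from a given $x$.
\item Along such a tail, the linearization of~\eqref{eq:Limit}, for $n\ge0$ and
fixed $x$, has no nonzero solution $(\dot A_n)$ with $n\dot A_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $e_n=\dist(A_n,\tilde A_n)$ and $d_n=\dist(y_n,\tilde y_n)$. Since
$e_n\to0$, this sequence attains its maximum. A holomorphic map
$\Hset^k\to\Hset$ does not increase distances if $\Hset^k$ carries the maximum
of the hyperbolic distances. We apply this to
\[
y_n=\sqrt{A_{n-1}A_n},\qquad A_n=\sqrt{(z_n+z_{n+1})/(w_n+w_{n+1})}.
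\]
For $n\ge1$ we get $d_n\le\max(e_{n-1},e_n)$. Since $z$ and $w$ are strict
contractions, we also get $e_n<\max(d_n,d_{n+1})$ unless $e_n=0$. So a positive
maximum of $(e_n)$ can only be attained at $n=0$. This proves~(1).

If both tails issue from $x$, then the formula for $A_0$ still defines a
holomorphic map from $(z_1,w_1)\in\Hset^2$ to $\Hset$, because $z_0$ and $w_0$
are imaginary. If $e_0>0$, then $e_0<d_1\le e_0$, which is absurd. This
proves~(2). The same argument, with the hyperbolic norms of $\dot A_n$ and
$\dot y_n$ in place of $e_n$ and $d_n$, proves~(3).
\end{proof}

\begin{pro}\label{pro:NoSeparatrix}
If $Q_0$ has four vertices and $t$ is close enough to $\tau$, then $Q_t$ has no
invariant curve of rotation number $1/2$.
\end{pro}

\begin{proof}
Suppose otherwise, and let $F_0$ and $F_1$ be given by
Proposition~\ref{pro:LimitMaps}. If $A_0\in\Sigma\cap\Hset$, then both sequences
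in claim~(2) of that proposition are tails. A tail is determined by its first
term, and the conjugate of a tail is a tail. Hence $F_0=F_1=:F$ and
$F(\bar A)=\overline{F(A)}$, first on $\Sigma\cap\Hset$ and then on $\Sigma$.
For the same reason, every tail satisfies
\begin{equation}\label{eq:Follow}
A_{n+1}=F(A_n)\qquad\mbox{whenever $A_n\in\Sigma$.}
\end{equation}
This applies in particular when $|A_n|<\eta$. Let $\mathcal X\subset(0,\pi)$ be
the set of points from which a tail issues.

\emph{Step 1: $\mathcal X$ is open, and $A_0(x)$ is real-analytic on it.}
Given a tail that issues from $x$, choose $N$ such that $A_N\in\Sigma$. Consider
equations~\eqref{eq:Limit} for $0\le n\le N$, with $A_{N+1}=F(A_N)$, in the
unknowns $A_0,\dots,A_N$. Any nearby solution extends to a tail by iterating
$F$. Likewise, a vector in the kernel of the Jacobian extends to a solution of
all the linearized equations. It satisfies $n\dot A_n\to0$ by Cauchy's
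estimates, because $nF^n$ converges locally uniformly to a constant. By
Lemma~\ref{lem:Pick} the kernel is trivial, and the implicit function theorem
applies.

\emph{Step 2: all small $x>0$ belong to $\mathcal X$ and satisfy}
\begin{equation}\label{eq:Symmetric}
|A_0(x)|=\sin x .
\end{equation}
By Rouch\'e's theorem, the equation $BF(B)=-\sin^2x$ has a unique solution in
the disc $|B-\rmi\sin x|<x/10$, and $B=\rmi\sin x+\Order(x^2)$. The point
$\tilde B=-\overline{F(B)}$ lies in the same disc, and
$F(\tilde B)=\overline{F(-F(B))}=-\bar B$. So $\tilde B$ solves the same
equation, and $\tilde B=B$. Thus $A_0:=F(B)=-\bar B$ has modulus $\sin x$.
Besides, $2\Re(1/A_0)=\Re(1/A_0-1/B)\ge1$, so $A_0\in\Hset$. The impact point
between the chords $B$ and $A_0$ is $y_0=\rmi\sin x$, where $z=\rmi x$ and
$w=-\rmi\cot x$. Hence the $F$-orbit of $A_0$ is a tail that issues from $x$.

Let $(0,x_*)$ be the component of $\mathcal X$ that we have found. By
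analyticity, \eqref{eq:Symmetric} holds on all of it.

\emph{Step 3: $x_*=\pi$.}
Assume that $x_*<\pi$. Along a sequence $x\to x_*^-$, the point $A_0(x)$ has a
limit, which is not zero by~\eqref{eq:Symmetric}. If the limit lies in $\Hset$,
then Lemma~\ref{lem:Pick} shows that the tails converge in the hyperbolic
distance, uniformly in $n$. Their limit is then a tail that issues from $x_*$,
which is impossible. So the limit of $A_0$ is imaginary.

Suppose that $z_n$, $w_n$, and $A_n$ have imaginary limits, the last one
nonzero. Then $z_{n+1}-A_n^2\coth z_{n+1}$ is bounded by~\eqref{eq:Limit}. So
$z_{n+1}$ stays away from $0$ and $\infty$ in the half-strip, and it converges
along a subsequence. In the limit, the real part of~\eqref{eq:Limit} reads
\[
\Re z_{n+1}+|A_n|^2\,\Re w_{n+1}=0 .
\]
Both terms are nonnegative, so they vanish. Hence $y_{n+1}=\sinh z_{n+1}$ and
$A_{n+1}=y_{n+1}^2/A_n$ have nonzero imaginary limits. By induction and a
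diagonal argument, this holds for every $n$. We denote the limits by the same
letters.

The argument of $y_n$ is the mean of those of $A_{n-1}$ and $A_n$, so all these
limits lie on the same imaginary half-axis. For $n\ge1$ we can write
$z_n=\pm\rmi x_n$, with a common sign, $0<x_n\le\pi/2$, and $|y_n|=\sin x_n$.
Equation~\eqref{eq:Limit} becomes
$x_n+x_{n+1}=|A_n|^2(\cot x_n+\cot x_{n+1})$, that is,
\[
|y_ny_{n+1}|=c_n|A_n|^2,\qquad
c_n=\frac{\sin(x_n+x_{n+1})}{x_n+x_{n+1}}\in(0,1).
\]
Since $|y_n|^2=|A_{n-1}A_n|$, we deduce that
\[
|y_{n+1}/y_n|=c_{n-1}c_n\,|y_n/y_{n-1}|,\qquad n\ge2 .
\]
If $\inf|y_n|>0$, then $\sup c_n<1$ and these ratios tend to zero, which is
absurd. So $\inf|y_n|=0$, and $|A_N|<\eta$ for some $N$. By~\eqref{eq:Follow},
the approximating tails satisfy $\Re(1/A_{N+1})\ge1$. But the limit of $A_{N+1}$
is imaginary and nonzero. This contradiction proves that $x_*=\pi$.

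\emph{Step 4: conclusion.}
Let $x\to\pi^-$. Then $|A_0|=\sin x\to0$, and~\eqref{eq:Follow} gives
$y_1/A_0\to1$. So $z_1\to0$, and both $w_0$ and $w_1$ are $\Order(1/\sin x)$. In
the equation $z_0+z_1=A_0^2(w_0+w_1)$, the right-hand side tends to $0$ and the
left-hand side tends to $\rmi\pi$. This is the desired contradiction.
\end{proof}

For resonant curves, the obstruction comes from the denominators $2k+1$
in~\eqref{eq:H}.

\begin{pro}\label{pro:NoResonance}
Let $Q_0$ have four vertices and fix $m/n\in(0,1/2)$. If $t$ is close enough to
$\tau$, then $Q_t$ has no $(m,n)$-resonant curve.
\end{pro}

\begin{proof}
We normalize $h$ as in Proposition~\ref{pro:Asymptotics}. We write
$\varphi_j=\varphi+2\pi mj/n+\xi_j$, with $\xi_0=\xi_n=0$, and set
\[
\omega=\rme^{\pi\rmi m/n},\qquad a_j=\rme^{\rmi\xi_j/2},\qquad
Y=\tfrac{\sqrt3}{2}\epsilon\,\rme^{\rmi\varphi}.
\]
As $t\to\tau$, the action multiplied by $\rmi$ converges, for small $Y\ne0$ and
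$a_j$ close to $1$, to
\[
\mathcal A(Y,a)=\sum_{j=0}^{n-1}H\big(Y\omega^{2j+1}a_ja_{j+1}\big)
\Big(\frac{\omega a_{j+1}}{a_j}-\frac{a_j}{\omega a_{j+1}}\Big).
\]
The function $\mathcal A(0,\cdot)$ corresponds to the unit circle. It has a
critical point at $a_1=\dots=a_{n-1}=1$. Its Hessian there is
$\omega-\omega^{-1}$ times the tridiagonal matrix with entries $-1,2,-1$, so its
determinant is $n(\omega-\omega^{-1})^{n-1}\ne0$. Let $\mathcal L(Y)$ be the
nearby critical value of $\mathcal A(Y,\cdot)$. It is holomorphic at $Y=0$.

Recall that $h=1+\Order(\mu^2)$. So there are $\mu_1>0$ and a neighborhood of
$(1,\dots,1)$, both independent of $t$, such that the action of $Q_t$ has a
unique critical point in that neighborhood whenever $\mu(\varphi)<\mu_1$, and
this point is nondegenerate. The reduced action $L$ is holomorphic in this
strip, and $\rmi L\to\mathcal L$ in the variable $Y$.

Since $h\to1$ in the real $C^2$-norm, the differences $\varphi_{j+1}-\varphi_j$
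along any real $(m,n)$-periodic orbit tend uniformly to $2\pi m/n$. So, for $t$
close to $\tau$, such an orbit is given by this critical point. Thus, if there
were resonant curves at a sequence of times that tends to $\tau$, then $L$ would
be constant at those times, and so would $\mathcal L$. Let us prove that
$\mathcal L$ is not constant.

By Dirichlet's theorem, there is a prime $\ell\equiv1\pmod{2n}$. Let
$\Zset_{(\ell)}$ be the ring of rational numbers with denominator prime to
$\ell$, and let $\mathcal R=\Zset_{(\ell)}[\omega]$. This ring is integral over
$\Zset_{(\ell)}$, so $1/\ell\notin\mathcal R$. Since
$\prod_{j=1}^{n-1}(1-\omega^{2j})=n$, both $n$ and $\omega-\omega^{-1}$ are
units of $\mathcal R$. So is
\[
\binom{1/2}{k}=\frac{1}{2^kk!}\prod_{j=0}^{k-1}(1-2j),\qquad 2k+1\le\ell .
\]
By~\eqref{eq:H}, the Taylor coefficients of $H$ of degree less than $\ell-1$
belong to $\mathcal R$, and the one of degree $\ell-1$ is $v/\ell$ for some unit
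$v$.

Let $\mathcal A^-$ and $\mathcal L^-$ be obtained by deleting from $H$ all terms
of degree at least $\ell-1$. Then $\mathcal A^-$ is a power series in $Y$ and
the $a_j-1$ with coefficients in $\mathcal R$, and its Hessian in $a$ is
invertible over $\mathcal R$. By the formal implicit function theorem,
$\mathcal L^-\in\mathcal R[[Y]]$. The first variation of a critical value is the
value of the perturbation at the critical point. Hence
\[
\mathcal L(Y)-\mathcal L^-(Y)=\frac v\ell\,(\omega-\omega^{-1})
\sum_{j=0}^{n-1}\omega^{(2j+1)(\ell-1)}\;Y^{\ell-1}+\Order(Y^\ell).
\]
The sum equals $n$, because $\omega^{\ell-1}=1$. So the coefficient of
$Y^{\ell-1}$ in $\mathcal L$ does not belong to $\mathcal R$. In particular, it
is not zero.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:Ovals}]
For $t$ close to $\tau$, the analytic oval $Q_t$ has a simple diameter by
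Proposition~\ref{pro:Asymptotics}, and no invariant curve of rotation number
$1/2$ by Proposition~\ref{pro:NoSeparatrix}. Lemma~\ref{lem:Alternative} gives
claim~(1).

If $Q_0$ is centrally symmetric, then the diameter is simple for all
$t\in(0,\tau)$ by Lemma~\ref{lem:Diameter}. The set of times with an invariant
curve of rotation number $1/2$ misses a neighborhood of $\tau$. By
Lemma~\ref{lem:Dichotomy}, it has no accumulation point in $(0,\tau]$, so it
meets $[t_1,\tau)$ in a finite set. This gives claim~(2). Claim~(3) follows in
the same way from Proposition~\ref{pro:NoResonance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Claim~(3) is Proposition~\ref{pro:Concave}. By Lemma~\ref{lem:Diameter} and
continuity, the diameter of $Q_t$ stays on the major axis. In view of
Theorem~\ref{thm:Ovals}, it remains to see that the exceptional times do not
accumulate at $t=0$.

For small $t>0$, the diameter has transverse homoclinic points
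by~\cite[Theorem~1.1]{DDR}. Transverse homoclinic points imply positive
topological entropy~\cite{KH} and exclude nonconstant analytic first
integrals~\cite{Cushman}. This proves claim~(1).

Suppose that there are $(m,n)$-resonant curves at times $t_k\to0^+$. By
compactness, a subsequence converges to a resonant curve of the ellipse, which
must be the one formed by the tangent lines to its $(m,n)$-resonant confocal
caustic. By~(F2), the reduced action $L(\varphi,t)$ is defined and smooth near
this curve for small $t\ge0$. It does not depend on $\varphi$ at $t=0$ or along
the subsequence. Hence
\[
\partial_tL(\varphi,0)=-2\sum_{j=0}^{n-1}
\kappa\Big(\frac{\varphi_j+\varphi_{j+1}}2\Big)
\sin\frac{\varphi_{j+1}-\varphi_j}{2}
\]
is constant. Up to a change of the angular variable, this first variation of the
perimeter is the subharmonic Melnikov potential of~\cite{DDR}. It is not
constant by~\cite[Proposition~5.3]{DDR}. This contradiction proves claim~(2).
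\end{proof}

\end{document}
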